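\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\mathfrak p}
\newcommand{\up}{{\uparrow}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\subjclass[2020]{Primary 16D60, 16E50; Secondary 16S88}
\keywords{Primitive ring, von Neumann regular ring, Leavitt path algebra, maximal tail}
\title{Left and right primitive spectra of regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field we construct a locally matricial, hence von Neumann regular, algebra which is left primitive but not right primitive. More generally, for regular rings whose ideal lattice is the lattice of hereditary subsets of a poset, we determine exactly which pairs of sets of prime ideals occur as the left and right primitive spectra. The two sets are independent of each other, and each is subject only to a reflection condition.
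\end{abstract}

\maketitle

\section*{Introduction}

A basic problem about any class of rings is to locate the primitive ideals inside the prime spectrum. For Leavitt path algebras this has been done. Aranda Pino, Pardo and Siles Molina \cite{APS} described the prime ideals of $L_K(E)$, for a countable row-finite graph $E$, in terms of maximal tails. They showed that $L_K(E)$ is primitive, on either side, precisely when $E$ is downward directed and every cycle has an exit. For arbitrary graphs, Abrams, Bell and Rangaswamy \cite{ABR} found that one more condition is needed, the countable separation property.

The last result belongs to the history of Kaplansky's question \cite{K} whether a prime (von Neumann) regular ring must be primitive. Fisher and Snider \cite{FS} proved that it is, on both sides, if some countable family of nonzero ideals has a member inside every nonzero ideal. Domanov \cite{D} gave a counterexample in general, and \cite{ABR} supplies many more. Weaver \cite{W} and Katsura \cite{Ka} obtained prime non-primitive C*-algebras.

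Two questions remain. The first is whether primitivity is left-right symmetric for regular rings, as it is for Leavitt path algebras. The one-sided primitive rings of Bergman \cite{B1} and Jategaonkar \cite{J} are domains, and so are far from regular. Group algebras and Leavitt path algebras cannot decide the matter, being isomorphic to their opposites. The second question is which sets of prime ideals can be the primitive spectrum of a regular ring.

We answer the first question in the negative. Over any field there is a unital locally matricial algebra of dimension $\aleph_1$ which is left primitive and not right primitive (Corollary \ref{onesided}). We know of no earlier regular ring with this property.

We answer the second question completely for regular rings whose ideal lattice is the lattice of hereditary subsets of a poset $P$. This covers all regular rings whose ideals form a chain or satisfy the descending chain condition. It also covers the Leavitt path algebras attached to posets by Abrams, Aranda Pino, Mesyan and Smith \cite{AAMS}. The prime ideals of such a ring correspond to the maximal tails of $P$. We show that, besides the Fisher--Snider theorem, there is exactly one constraint: primitivity of a tail reflects to all subtails that are closed under a suitable function. Any two sets of tails which obey these constraints are the left and right primitive spectra of one locally matricial algebra (Theorem \ref{main}). When $|P|\le\aleph_1$ the reflection condition is vacuous. Regular rings with other ideal lattices are not classified here.

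The algebras are obtained by adjoining generators to a Leavitt path algebra. The new generators make certain principal right ideals meet, while the corresponding principal left ideals stay independent. The main relation is modelled on Nica's covariance relation \cite{N}, but it is imposed on one side only.

Section 1 fixes the terminology. In Section 2 we prove that primitive spectra are reflective. Section 3 constructs the algebras and shows that they are locally matricial with the required ideal lattice. In Section 4 we compute their primitive ideals on each side and deduce the main theorem.

\section{Preliminaries}

Throughout, $K$ is a field, and rings need not have a unit. A ring $R$ is \emph{regular} if $x\in xRx$ for all $x\in R$. Then every principal right ideal is generated by an idempotent, and $IJ=I\cap J$ for all ideals $I,J$. A $K$-algebra is \emph{matricial} if it is a finite product of full matrix algebras over $K$. It is \emph{locally matricial} if each finite subset lies in a matricial subalgebra; such algebras are regular. An ideal is \emph{left primitive} if it is the annihilator of a simple left module.

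\begin{lemma}\label{meet}
Let $e,f$ be idempotents in a regular ring $R$. There is $c\in eR\cap fR$ such that $cv=v$ whenever $v$ is an element of a left module with $ev=v=fv$. In particular, $eR\cap fR=cR$.
\end{lemma}
\begin{proof}
Put $h=e-fe$, choose $y$ with $hyh=h$, and let $c=e-eyh$. Then $c\in eR$ and $c-fc=h-hyh=0$. If $ev=v=fv$, then $hv=0$, so $cv=v$.
\end{proof}

Let $P$ be a poset. A subset $H$ is \emph{hereditary} if $p\in H$ and $q\le p$ imply $q\in H$. For $G\subseteq P$ we write $\up G$ for the set of elements lying above some member of $G$. A \emph{(maximal) tail} is a nonempty subset $M$ such that $M=\up M$ and any two elements of $M$ have a lower bound in $M$. It is \emph{countably generated} if $M=\up G$ for a countable set $G$. We denote by $\M(P)$ the set of tails, and by $\M_\omega(P)$ the set of countably generated ones.

A regular ring \emph{of type $P$} is a regular ring $R$ with a fixed isomorphism $H\mapsto I(H)$ from the lattice of hereditary subsets of $P$ onto the lattice of ideals of $R$. Ideal lattices of regular rings are distributive. Hence $R$ has a type whenever each principal ideal is a finite sum of join-irreducible principal ideals: take $P$ to be the set of the latter.

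Put $I_p=I(\{q: q\le p\})$. Since products of ideals are intersections, the prime ideals of $R$ are the ideals
$$\p_M=I(P\setminus M),\qquad M\in\M(P).$$
An ideal is not contained in $\p_M$ if and only if it contains $I_p$ for some $p\in M$. We write $\Prim_\ell(R)$ and $\Prim_r(R)$ for the sets of tails $M$ such that $\p_M$ is left, respectively right, primitive.

\section{Primitive ideals and reflective sets of tails}

We begin with a form of the usual comaximality test for primitivity. Let $\p$ be a prime ideal of a regular ring $R$. A \emph{base} for $\p$ is a nonempty family $\mathcal J$ of principal \emph{right} ideals such that:
\begin{enumerate}
\item[(B1)] no member of $\mathcal J$ is contained in $\p$;
\item[(B2)] the intersection of any two members contains a member;
\item[(B3)] every two-sided ideal not contained in $\p$ contains a member.
\end{enumerate}

\begin{lemma}\label{base}
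A prime ideal $\p$ of a regular ring $R$ is left primitive if and only if it has a base.
\end{lemma}
\begin{proof}
Let $S$ be a simple left module with annihilator $\p$, and let $0\ne v\in S$. Let $\mathcal J$ consist of the principal right ideals $J$ with $v\in JS$. Condition (B1) is clear, and (B2) follows from Lemma \ref{meet}. If an ideal $I$ is not contained in $\p$, then $Iv=S$. So $xv=v$ for some $x\in I$, and $xR\in\mathcal J$.

Conversely, let $\mathcal J$ be a base, and fix $e_0R\in\mathcal J$ with $e_0$ idempotent. By (B2), the set
$$N=\{x\in R: xJ\subseteq\p\text{ for some }J\in\mathcal J\}$$
is a left ideal. It contains $\p$ and all the elements $x-xe_0$. It does not contain $e_0$, because every member of $\mathcal J$ contains a member on which $e_0$ acts as the identity. Choose a left ideal $N'\supseteq N$ maximal with respect to $e_0\notin N'$. Then $S=R/N'$ is simple, and $\p S=0$.

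If an ideal $I$ is not contained in $\p$, there is an idempotent $e$ with $eR\in\mathcal J$ and $eR\subseteq I\cap e_0R$. As $(ee_0-e_0)e=0$, we have $ee_0-e_0\in N$. Thus $e$ fixes the nonzero element $e_0+N'$, and $IS\ne0$. So $\p$ is the annihilator of $S$.
\end{proof}

\begin{definition}
A \emph{bounding function} on a tail $M$ assigns to each finite nonempty $Z\subseteq M$ a lower bound $f(Z)\in M$ of $Z$. A nonempty set $G\subseteq M$ is \emph{$f$-closed} if $f(Z)\in G$ for all finite nonempty $Z\subseteq G$; in that case $\up G$ is a tail. A set $\mathcal L\subseteq\M(P)$ is \emph{reflective} if:
\begin{enumerate}
\item[(Rf1)] $\M_\omega(P)\subseteq\mathcal L$;
\item[(Rf2)] every $M\in\mathcal L$ has a bounding function $f$ such that $\up G\in\mathcal L$ for all $f$-closed $G\subseteq M$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{necessary}
If $R$ is a regular ring of type $P$, then $\Prim_\ell(R)$ and $\Prim_r(R)$ are reflective.
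\end{proposition}
\begin{proof}
Passing to the opposite ring, it is enough to treat $\Prim_\ell(R)$.

(Rf1). This is the theorem of Fisher and Snider \cite{FS}. Let $M=\up\{p_1,p_2,\dots\}$ be a tail. Using primeness, choose $x_1\in I_{p_1}\setminus\p_M$ and $x_{n+1}\in x_nRI_{p_{n+1}}\setminus\p_M$. The right ideals $x_nR$ form a base for $\p_M$.

(Rf2). Let $\mathcal J$ be a base for $\p_M$. For each $p\in M$ choose $J_p\in\mathcal J$ inside $I_p$. For finite nonempty $Z\subseteq M$, the right ideal $J_Z=\bigcap_{p\in Z}J_p$ is principal by Lemma \ref{meet}, and it is not contained in $\p_M$. So the two-sided ideal it generates contains $I_q$ for some $q\in M$. Put $f(Z)=q$. Since $I_q\subseteq I_p$ for all $p\in Z$, this is a bounding function.

Let $G\subseteq M$ be $f$-closed. We claim that the right ideals $J_Z$ with $Z\subseteq G$ form a base for $\p_{\up G}$. Condition (B1) holds because $f(Z)\in G$, and (B2) is clear. An ideal not contained in $\p_{\up G}$ contains $I_p$, and hence $J_p$, for some $p\in G$. This is (B3).
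\end{proof}

The next lemma rests on the familiar construction of a J\'onsson algebra on $\omega_1$.

\begin{lemma}\label{alephone}
If $|P|\le\aleph_1$, every set of tails containing $\M_\omega(P)$ is reflective.
\end{lemma}
\begin{proof}
It suffices to find, on each uncountable tail $M$, a bounding function $f$ such that $\up G=M$ for every uncountable $f$-closed $G$. Enumerate $M=\{p_\xi:\xi<\omega_1\}$, and choose surjections $h_\xi\colon\mathbb N\to\{p_\eta:\eta\le\xi\}$. Let $f(Z)\in M$ be a lower bound of the finite set
$$Z\cup\{h_\xi(i): p_\xi\in Z,\ i\le|Z|\}.$$
If $G$ is uncountable, each $p\in M$ equals $h_\xi(i)$ for some $p_\xi\in G$ and some $i$. Then $p\ge f(Z)$ for any finite $Z\subseteq G$ with $p_\xi\in Z$ and $|Z|\ge i$.
\end{proof}

\begin{example}\label{ordinals}
Let $P$ be an ordinal $\kappa$ with the reversed order. Its tails are the ordinals $0<\delta\le\kappa$, regarded as initial segments. A set $\mathcal L\supseteq\M_\omega(P)$ is reflective if and only if it contains a closed unbounded subset of each of its members $\delta$ of uncountable cofinality. Indeed, the ordinals below $\delta$ that are closed under a given $f$ form such a subset. Conversely, given such a subset $C$, let $f(Z)$ be the first element of $C$ beyond $Z$. Thus (Rf2) is a real restriction for $\kappa=\omega_2$.
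\end{example}

\section{One-sided extensions of Leavitt path algebras}

\begin{definition}
A \emph{diagram} over $P$ is a poset $\Gamma$ with a map $\lambda\colon\Gamma\to P$, subject to two conditions. First, $\Gamma$ is a (possibly empty) disjoint union of join-semilattices, elements of different ones being incomparable. Second, $\gamma<\delta$ implies $\lambda(\gamma)>\lambda(\delta)$.
\end{definition}

Fix two disjoint diagrams $\Gamma_\ell$ and $\Gamma_r$ over $P$, and write $\lambda$ for both maps. Let $E$ be the graph with vertex set $P$ and the following edges, where $n\in\mathbb N$:
\begin{itemize}
\item $g^n_{pq}$, with source $p$ and range $q$, for $p>q$ in $P$;
\item $e^n_{\gamma\delta}$, with source $\lambda(\gamma)$ and range $\lambda(\delta)$, for $\gamma<\delta$ in $\Gamma_\ell$ or in $\Gamma_r$.
\end{itemize}

\begin{definition}\label{algebra}
The algebra $R=R_K(P,\Gamma_\ell,\Gamma_r)$ is generated by pairwise orthogonal idempotents $p\in P$ and by two kinds of letters.
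\begin{itemize}
\item The \emph{real letters} are the edges $e\in s(e)Rr(e)$ and the elements $a_{\gamma\delta}\in\lambda(\gamma)R\lambda(\delta)$, for $\gamma<\delta$ in $\Gamma_\ell$.
\item The \emph{ghost letters} are the ghost edges $e^*\in r(e)Rs(e)$ and the elements $b_{\gamma\delta}\in\lambda(\delta)R\lambda(\gamma)$, for $\gamma<\delta$ in $\Gamma_r$.
\end{itemize}
We agree that $e^n_{\gamma\gamma}$, $(e^n_{\gamma\gamma})^*$, $a_{\gamma\gamma}$ and $b_{\gamma\gamma}$ all denote the vertex $\lambda(\gamma)$. The relations are:
\begin{enumerate}
\item $e^*e=r(e)$ for every edge $e$;
\item $a_{\gamma\delta}a_{\delta\epsilon}=a_{\gamma\epsilon}$ and $b_{\delta\epsilon}b_{\gamma\delta}=b_{\gamma\epsilon}$, for $\gamma<\delta<\epsilon$;
\item $(e^n_{\gamma\delta})^*\,a_{\gamma\epsilon}=a_{\delta,\delta\vee\epsilon}\,(e^n_{\epsilon,\delta\vee\epsilon})^*$, for $\gamma<\delta,\epsilon$ in $\Gamma_\ell$;
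\item $b_{\gamma\epsilon}\,e^n_{\gamma\delta}=e^n_{\epsilon,\delta\vee\epsilon}\,b_{\delta,\delta\vee\epsilon}$, for $\gamma<\delta,\epsilon$ in $\Gamma_r$;
\item every other product of a ghost letter followed by a real letter is zero.
\end{enumerate}
\end{definition}

With both diagrams empty, $R$ is the Leavitt path algebra of the poset $P$ studied in \cite{AAMS}. Fixing the vertices and interchanging $e$ with $e^*$ and $a$ with $b$ gives an isomorphism
\begin{equation}\label{opposite}
R_K(P,\Gamma_\ell,\Gamma_r)^{\rm op}\cong R_K(P,\Gamma_r,\Gamma_\ell).
\end{equation}

A \emph{real word} is a vertex, or a path $x_1\cdots x_k$ of real letters with no subword $a_{\gamma\delta}a_{\delta\epsilon}$. Its vertices decrease strictly from its source $s(\alpha)$ to its range $r(\alpha)$. \emph{Ghost words} are defined symmetrically. Let $\mathcal A_p$ be the set of real words whose rightmost vertex is $p$, and $\mathcal B_p$ the set of ghost words whose leftmost vertex is $p$.

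If $\alpha,\alpha''$ are real words with $r(\alpha)=s(\alpha'')$, then $\alpha\alpha''$ is a real word after at most one use of (2). We call it a \emph{multiple} of $\alpha$.

\begin{lemma}\label{basis}
The elements $\alpha\beta$, with $p\in P$, $\alpha\in\mathcal A_p$ and $\beta\in\mathcal B_p$, form a basis of $R$. Call $p$ the \emph{level} of $\alpha\beta$. Then:
\begin{enumerate}[{\rm (i)}]
\item a product of basis elements of levels $p$ and $q$ is zero or a basis element of level below or equal to both $p$ and $q$;
\item for a real word $\alpha$, the right ideal $\alpha R$ is spanned by the basis elements $\alpha'\beta$ such that $\alpha'$ is a multiple of $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Read (1)--(5) from left to right as reductions on paths of letters. Each reduction kills a path, shortens it, or moves a real letter to the left past a ghost letter. So reduction terminates, and the irreducible paths are the elements listed. By the Diamond Lemma \cite{B2}, it remains to resolve the overlaps. These are $x\,a_{\gamma\epsilon}a_{\epsilon\zeta}$, with $x$ a ghost letter or a letter $a_{\gamma'\gamma}$, and their mirror images under \eqref{opposite}.

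If $x=a_{\gamma'\gamma}$, both reductions give $a_{\gamma'\zeta}$. If $x$ is a ghost letter not of the form $(e^n_{\gamma\delta})^*$, both give $0$. Let $x=(e^n_{\gamma\delta})^*$, and put $\eta=\delta\vee\epsilon$ and $\theta=\delta\vee\zeta=\eta\vee\zeta$. Reducing the right pair first gives $a_{\delta\theta}(e^n_{\zeta\theta})^*$. Reducing the left pair first gives
$$a_{\delta\eta}(e^n_{\epsilon\eta})^*a_{\epsilon\zeta}\longrightarrow a_{\delta\eta}a_{\eta\theta}(e^n_{\zeta\theta})^*\longrightarrow a_{\delta\theta}(e^n_{\zeta\theta})^*,$$
where a step is omitted if one of the letters involved is a vertex. This establishes the basis.

For $\beta\in\mathcal B_p$ and $\alpha'\in\mathcal A_q$, the product $\beta\alpha'$ reduces to zero or to a basis element in $pRq$. The level of such an element is at most $p$ and at most $q$. This gives (i), and (ii) is immediate.
\end{proof}

For a hereditary set $H$, let $I(H)$ be the span of the basis elements with level in $H$. By Lemma \ref{basis}(i), this is the ideal generated by $H$.

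For $\beta\in\mathcal B_p$ and $\alpha\in\mathcal A_p$, the product $\beta\alpha$ is $0$, or $p$, or a basis element of level less than $p$. Let $\langle\beta,\alpha\rangle$ be the coefficient of $p$ in it. The next lemma is the reason for taking infinitely many parallel edges.

\begin{lemma}\label{pairing}
The pairing $K\mathcal B_p\times K\mathcal A_p\to K$ is nondegenerate on both sides.
\end{lemma}
\begin{proof}
By \eqref{opposite}, it suffices to show that each nonzero $x\in K\mathcal A_p$ pairs nontrivially with some ghost word. Multiplying by a vertex, we may assume that all the words in $x$ have the same source. None of them is then a proper initial segment of another, as they all have range $p$.

Choose a total order $\prec$ on the real letters in which the edges precede the letters $a_{\gamma\delta}$, and in which $a_{\gamma\delta}\prec a_{\gamma\epsilon}$ whenever $\delta<\epsilon$. Let $\alpha=x_1\cdots x_k$ be the lexicographically largest word in $x$. Choose $n$ different from all the superscripts of the edges occurring in $x$. Let $\mu=y_1\cdots y_k$ be the path obtained from $\alpha$ by replacing each $a_{\gamma\delta}$ with $e^n_{\gamma\delta}$. By (1) and (3) we have $y_i^*x_i=r(x_i)$, so $\langle\mu^*,\alpha\rangle=1$.

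Let $\alpha'=x_1'x_2'\cdots$ be another word in $x$, and let $i$ be the first index with $x_i'\ne x_i$. Then $x_i'\prec x_i$, and
$$\mu^*\alpha'=y_k^*\cdots y_i^*\,x_i'x_{i+1}'\cdots.$$
If $x_i'$ is an edge, it differs from $y_i$, so $y_i^*x_i'=0$. Otherwise $x_i$ is not an edge either, say $x_i=a_{\gamma\delta}$. In that case $y_i^*x_i'=0$ unless $x_i'=a_{\gamma\epsilon}$ for some $\epsilon$. For such a letter, the choice of $\prec$ gives $\delta\not\le\epsilon$. Hence $\delta\vee\epsilon>\epsilon$, and
$$y_i^*x_i'=a_{\delta,\delta\vee\epsilon}(e^n_{\epsilon,\delta\vee\epsilon})^*$$
ends in a genuine ghost edge.

If the letter $x_{i+1}'$ exists, it is neither an edge with superscript $n$ nor of the form $a_{\epsilon\zeta}$, so the product is zero by (5). If it does not exist, then $\lambda(\epsilon)=p$, and the product is zero or has level at most $\lambda(\delta\vee\epsilon)<p$. In every case $\langle\mu^*,\alpha'\rangle=0$. Therefore $\langle\mu^*,x\rangle\ne0$.
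\end{proof}

\begin{proposition}\label{matricial}
The algebra $R$ is locally matricial.
\end{proposition}
\begin{proof}
A finite subset of $R$ involves only finitely many vertices, indices and superscripts. Close the set of indices under the joins that exist, and add their images under $\lambda$ to the set of vertices. Both sets remain finite. By Lemma \ref{basis}, the algebra built from this finite poset and these finite diagrams is a subalgebra of $R$. So we may assume that $P,\Gamma_\ell,\Gamma_r$ are finite. The relations create no new superscripts, and words have bounded length. Hence every finitely generated subalgebra is finite dimensional.

We prove that $A=R/I(H)$ is locally matricial by descending induction on the hereditary set $H$, the case $H=P$ being trivial. Let $p$ be minimal in $P\setminus H$, and put $J=I(H\cup\{p\})/I(H)$. In $A$ we have
$$pAp=Kp,\qquad V:=Ap=K\mathcal A_p,\qquad W:=pA=K\mathcal B_p,$$
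and $J=VW\cong V\otimes_KW$. The multiplication $W\times V\to Kp$ is the nondegenerate pairing of Lemma \ref{pairing}.

Let $X\subseteq A$ be finite. By the induction hypothesis, $X$ lies in a finite dimensional subalgebra $B$ whose image in $A/J$ is matricial. By Wedderburn's principal theorem, $B=C\oplus(B\cap J)$ for a matricial subalgebra $C$. Let $c^k_{ij}$ be matrix units for $C$, and let $c$ be its identity. The pairing is the orthogonal sum of the nondegenerate pairing $W(1-c)\times(1-c)V\to K$ and of copies, indexed by $i$, of the nondegenerate pairings $Wc^k_{11}\times c^k_{11}V\to K$.

In a nondegenerate pairing, any two finite dimensional subspaces are contained in two finite dimensional subspaces in perfect duality. Apply this to each of the pairings above, and transport the result by the matrix units. We get finite dimensional $C$-submodules $V_0\subseteq V$ and $W_0\subseteq W$, in perfect duality, with $B\cap J\subseteq V_0W_0$. Now $V_0W_0$ is a full matrix algebra and an ideal of $C\oplus V_0W_0$. So the latter algebra is matricial, and it contains $X$.
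\end{proof}

\begin{proposition}\label{ideals}
Every ideal of $R$ is $I(H)$ for a unique hereditary set $H$. Thus $R$ is a regular ring of type $P$.
\end{proposition}
\begin{proof}
Uniqueness is clear, since $I(H)\cap P=H$. Let $I$ be an ideal and put $H=I\cap P$. This set is hereditary, because $q=(g^n_{pq})^*\,p\,g^n_{pq}$ for $q<p$. Also $I(H)\subseteq I$.

Suppose that $I\ne I(H)$. Then there is a nonzero $x\in I$ none of whose levels lies in $H$. Let $p$ be maximal among these levels. The part of $x$ of level $p$ is a nonzero element of $K\mathcal A_p\otimes K\mathcal B_p$. By Lemmas \ref{pairing} and \ref{basis}(i), there are $\beta\in\mathcal B_p$, $\alpha\in\mathcal A_p$ and $0\ne k\in K$ with
$$\beta x\alpha=kp+z,$$
where $z\in pRp$ involves only levels less than $p$. Every basis element in $z$ begins with a real letter. So, for $q<p$ and $n$ large, the edge $g=g^n_{pq}$ satisfies $g^*z=0$. It follows that $kq=g^*(kp+z)g\in I$. Thus all $q<p$ lie in $I$, whence $z\in I$ and $p\in I$. This contradicts $p\notin H$.
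\end{proof}

\section{The left and right primitive spectra}

For a diagram $\Gamma$, let $\M(P,\Gamma)$ be the set consisting of the countably generated tails and the tails $\up\lambda(\Delta)$, where $\Delta\subseteq\Gamma$ is nonempty and upward directed.

\begin{proposition}\label{spectra}
For $R=R_K(P,\Gamma_\ell,\Gamma_r)$ we have
$$\Prim_\ell(R)=\M(P,\Gamma_\ell)\qquad\text{and}\qquad\Prim_r(R)=\M(P,\Gamma_r).$$
\end{proposition}
\begin{proof}
By \eqref{opposite}, it is enough to prove the first equality. Countably generated tails belong to $\Prim_\ell(R)$ by Proposition \ref{necessary}.

Let $M=\up\lambda(\Delta)$ with $\Delta\subseteq\Gamma_\ell$ directed, and fix $\gamma\in\Delta$. Consider the right ideals $a_{\gamma\delta}R$, for $\gamma\le\delta\in\Delta$. They satisfy (B2) by relation (2). They satisfy (B1) and (B3) for $\p_M$, because $a_{\gamma\delta}$ is a basis element of level $\lambda(\delta)$. So $M\in\Prim_\ell(R)$ by Lemma \ref{base}.

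Conversely, let $\mathcal J$ be a base for $\p_M$. For each $p\in M$ choose $x_pR\in\mathcal J$ with $x_p\in I_p$. Let $X_p$ be the finite nonempty set of real words $\alpha$ such that some basis element $\alpha\beta$ occurs in $x_p$. Then
$$x_pR\subseteq\sum_{\alpha\in X_p}\alpha R,\qquad r(\alpha)\le p\ \text{ for all }\alpha\in X_p.$$

Let $Y\subseteq M$ be finite and nonempty. By (B1) and (B2), some element of $\bigcap_{p\in Y}x_pR$ involves a basis element $\alpha'\beta$ with level in $M$. By Lemma \ref{basis}(ii), $\alpha'$ is a multiple of some member of $X_p$, for each $p\in Y$. Since $\prod_{p\in M}X_p$ is compact, we can therefore choose $\alpha_p\in X_p$, for all $p\in M$ at once, so that:
\begin{enumerate}
\item[($*$)] any finitely many of the $\alpha_p$ have a common multiple with range in $M$.
\end{enumerate}
In particular $r(\alpha_p)\in M$. As $r(\alpha_p)\le p$, we get $M=\up\{r(\alpha_p):p\in M\}$.

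A multiple of a real word $x_1\cdots x_k$ has the same source and begins with $x_1\cdots x_{k-1}x_k'$. Here either $x_k'=x_k$, or $x_k=a_{\gamma\delta}$ and $x_k'=a_{\gamma\epsilon}$ with $\delta<\epsilon$. Together with ($*$), this shows that $r(\alpha_q)\le r(\alpha_p)$ whenever $\alpha_q$ is longer than $\alpha_p$. If the lengths of the $\alpha_p$ are unbounded, choose one word of each length that occurs. Their ranges generate $M$, so $M\in\M_\omega(P)$.

Otherwise, let $k$ be the largest length. The ranges of the $\alpha_p$ of length $k$ generate $M$. If these words are all equal, $M$ is generated by one element. If not, ($*$) shows that they share their first $k-1$ letters, and that their last letters are $a_{\gamma\delta}$, with $\gamma$ fixed and $\delta$ running over a set $\Delta_0\subseteq\Gamma_\ell$. Let $\Delta$ be the directed set of finite joins of elements of $\Delta_0$.

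Given $\delta_1,\dots,\delta_m\in\Delta_0$, take a common multiple of the corresponding words with range in $M$. Its $k$th letter is $a_{\gamma\epsilon}$ for some $\epsilon\ge\delta_1\vee\dots\vee\delta_m$. Then $\lambda(\epsilon)\in M$, and so $\lambda(\delta_1\vee\dots\vee\delta_m)\in M$. Hence $M=\up\lambda(\Delta)$.
\end{proof}

\begin{lemma}\label{diagram}
Every reflective set $\mathcal L\subseteq\M(P)$ equals $\M(P,\Gamma)$ for some diagram $\Gamma$.
\end{lemma}
\begin{proof}
Let $M\in\mathcal L\setminus\M_\omega(P)$, and let $f$ be a bounding function as in (Rf2). Let $\Gamma_M$ be the join-semilattice of finite nonempty subsets of $M$, ordered by inclusion. By recursion on $|X|$, we define a finite set $C(X)\subseteq M$ and an element $\lambda(X)\in M$ for each $X\in\Gamma_M$. Put
$$C(X)=X\cup\bigcup_{\emptyset\ne Y\subsetneq X}\Big(C(Y)\cup\{\lambda(Y)\}\cup\{f(Z):\emptyset\ne Z\subseteq C(Y)\}\Big).$$
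Let $\lambda(X)\in M$ be strictly below every element of $C(X)$. Such an element exists, because $M$ is a tail without a least element. Then $Y\subsetneq X$ implies $\lambda(Y)>\lambda(X)$, and $\up\lambda(\Gamma_M)=M$.

Let $\Delta\subseteq\Gamma_M$ be directed. If it has a largest element, then $\up\lambda(\Delta)\in\M_\omega(P)\subseteq\mathcal L$. If not, the set $G=\bigcup_{X\in\Delta}C(X)$ is $f$-closed and contains $\lambda(\Delta)$. Each element of $G$ lies above an element of $\lambda(\Delta)$. So $\up\lambda(\Delta)=\up G\in\mathcal L$.

Finally, let $\Gamma$ be the disjoint union of the $\Gamma_M$. Each directed subset of $\Gamma$ lies in a single $\Gamma_M$, so $\M(P,\Gamma)=\mathcal L$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $K$ be a field, $P$ a poset, and $\mathcal L,\mathcal R\subseteq\M(P)$. The following conditions are equivalent.
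\begin{enumerate}[{\rm (i)}]
\item There is a regular ring $R$ of type $P$ with $\Prim_\ell(R)=\mathcal L$ and $\Prim_r(R)=\mathcal R$.
\item There is a locally matricial $K$-algebra with these properties.
\item Both $\mathcal L$ and $\mathcal R$ are reflective.
\end{enumerate}
If $P$ has a largest element, the algebra in {\rm (ii)} can be taken to be unital.
\end{theorem}
\begin{proof}
(ii) $\Rightarrow$ (i) is trivial, and (i) $\Rightarrow$ (iii) is Proposition \ref{necessary}.

(iii) $\Rightarrow$ (ii). By Lemma \ref{diagram}, there are diagrams with $\mathcal L=\M(P,\Gamma_\ell)$ and $\mathcal R=\M(P,\Gamma_r)$. Apply Propositions \ref{matricial}, \ref{ideals} and \ref{spectra} to $R=R_K(P,\Gamma_\ell,\Gamma_r)$.

If $p$ is the largest element of $P$, then $RpR=R$. So the unital locally matricial algebra $pRp$ is Morita equivalent to $R$. The map $I\mapsto pIp$ is a lattice isomorphism, and it preserves and reflects primitivity on each side.
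\end{proof}

\begin{corollary}\label{onesided}
Over every field there is a unital locally matricial algebra of dimension $\aleph_1$, whose ideals form a chain, and which is left primitive but not right primitive.
\end{corollary}
\begin{proof}
Let $P$ be $\omega_1$ with the reversed order. Let $\Gamma_\ell=\omega_1$ with $\lambda$ the identity, and let $\Gamma_r=\emptyset$. The tail $P$, which corresponds to the zero ideal, equals $\up\lambda(\Gamma_\ell)$ and is not countably generated. By Proposition \ref{spectra}, $R_K(P,\Gamma_\ell,\emptyset)$ is left primitive and not right primitive. Take its corner at the largest vertex, which has dimension $\aleph_1$ by Lemma \ref{basis}.
\end{proof}

The dimension cannot be lowered. A locally matricial algebra of countable dimension has only countably many principal ideals. If it is prime, it is therefore primitive on both sides by \cite{FS}.

Combining Theorem \ref{main} with Lemma \ref{alephone} gives the following.

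\begin{corollary}
Let $|P|\le\aleph_1$. Any two sets of tails containing $\M_\omega(P)$ are the left and right primitive spectra of a locally matricial $K$-algebra of type $P$.
\end{corollary}

\begin{example}
Let $P$ be the set of finite subsets of an infinite cardinal $\kappa$, ordered by reverse inclusion. Its tails correspond to the subsets of $\kappa$. Let $\Gamma_\ell$ be the same set ordered by inclusion, with $\lambda$ the identity. In $R_K(P,\Gamma_\ell,\emptyset)$ every prime ideal is left primitive, while the right primitive ideals are those corresponding to countable subsets. For $\kappa=2^{\aleph_0}$, this algebra has $2^\kappa$ left primitive ideals and only $\kappa$ right primitive ones.
\end{example}

\begin{remark}
The ordered group $K_0$ does not detect these differences. For all choices of diagrams, $K_0(R)$ is free abelian on the classes $[p]$. An element is positive if and only if its coefficients at the maximal points of its support are positive.

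To see this, reduce to finite $P$ as in Proposition \ref{matricial}. The functor $K_0$ is exact on extensions of locally matricial algebras, and the subquotient $J$ in that proof has $K_0(J)=\mathbb Z[p]$. This gives the basis. If an idempotent generates $I(H)$, its class is supported in $H$ and has positive coefficients at the maximal points of $H$. Conversely, the idempotents $p-\sum g^n_{pq}(g^n_{pq})^*$, for finite sums, generate the stated cone.

In the proof of Corollary \ref{onesided}, each of the two diagrams may be taken empty or equal to $\omega_1$. This gives four prime locally matricial algebras with the same ordered $K_0$. They are primitive on the left only, on the right only, on both sides, and on neither side.
\end{remark}

\end{document}
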